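\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\rank}{\operatorname{rank}}

\title[Second mod $2$ homology of Artin groups]{Second Mod $2$ Homology of Artin Groups\\ by Counting Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the formula of Akita and Liu for the second mod $2$ homology of an arbitrary Artin group. It rests on (A) the five-term exact sequence of a presentation and (B) a parity count of polygons in the Cayley graph of the Coxeter group. Howlett's theorem, on which the original proof depends, is not used and comes out as a corollary.
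\end{abstract}

\maketitle

\section{Introduction}

Artin groups are defined by finitely many generators, some pairs of which satisfy a braid relation $sts\cdots=tst\cdots$. Free groups, free abelian groups and braid groups are the basic examples. The relations are recorded in a Coxeter graph $\G$, and killing the squares of the generators turns the Artin group $A(\G)$ into the Coxeter group $W(\G)$.

Clancy and Ellis \cite{CE} studied the second homology of the Salvetti complex, which according to the $K(\pi,1)$ conjecture is a classifying space of $A(\G)$. A proof of that conjecture for all $\G$ has recently been announced in \cite{OpenAI}. Without using the conjecture, Akita and Liu obtained the following formula, in which $\Z_2=\Z/2\Z$ and the integers $p(\G)$ and $q(\G)$ are those of Subsection \ref{pq}.

\begin{thm}[\cite{AL}]\label{main}
For every Coxeter graph $\G$,
\[
H_2(A(\G);\Z_2)\cong\Z_2^{p(\G)+q(\G)}.
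\]
\end{thm}

The difficult half is the lower bound on the dimension. Akita and Liu construct generators of $H_2(A(\G);\Z)$ and $H_2(W(\G);\Z)$ from Hopf's formula, compare them, and then take the lower bound from Howlett's computation \cite{Howlett} of $H_2(W(\G);\Z)$. Boyd \cite{Boyd} later reproved Howlett's theorem with the isotropy spectral sequence of the Davis complex. Akita \cite{Akita} gave a direct computation of $H_2(A(\G);\Z)$ when no relation has odd length.

The purpose of this paper is to prove Theorem \ref{main} directly for all $\G$. We obtain the lower bound by labeling the edges of the Cayley graph of $W(\G)$ with $0$ and $1$, one vertex at a time. Apart from the five-term exact sequence, we quote only the three textbook facts (C1)--(C3) below. No information on the homology of $W(\G)$ and no asphericity theorem is needed. As a corollary, we recover both Howlett's theorem and the isomorphism
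\[
H_2(A(\G);\Z)\otimes\Z_2\cong H_2(W(\G);\Z)
\]
of Akita and Liu.

Our argument borrows two known ideas. One is the principle of Tits \cite{Tits} that the dependencies among braid relations come from finite parabolic subgroups of rank $3$ (see also \cite{EW}). The other is the induction on length that proves the contractibility of the Davis complex \cite[Chapter 8]{Davis}. We need only a very small case of each, and we prove it in full. Related parity theorems for braid moves, obtained by counting inversions, are due to Bergeron, Ceballos and Labb\'e and to Grinberg and Postnikov; see \cite{GP}.

\section{Preliminaries}

\subsection{Coxeter groups}\label{cox}

Let $S$ be a finite set and $(m(s,t))_{s,t\in S}$ a symmetric matrix with diagonal entries $1$ and all other entries in $\{2,3,\dots,\infty\}$. Its \emph{Coxeter graph} $\G$ has vertex set $S$, and an edge $\{s,t\}$ with label $m(s,t)$ whenever $m(s,t)\geq3$. Keeping all vertices but only the edges with a finite odd label, we get the graph $\G_{odd}$. Put
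\[
B=\bigl\{\{s,t\}\subset S\mid 2\leq m(s,t)<\infty\bigr\}.
\]
Let $F$ be the free group on $S$, and write $(st)_m$ for the alternating word $sts\cdots$ with $m$ letters. For $\{s,t\}\in B$ let
\[
R(s,t)=(st)_{m(s,t)}(ts)_{m(s,t)}^{-1}\in F,
\]
so that $R(t,s)=R(s,t)^{-1}$. The \emph{Coxeter group} is $W=W(\G)=F/N_W$, where $N_W$ is the normal closure of all the words $R(s,t)$ and $s^2$.

For $T\subset S$, let $W_T$ be the subgroup generated by $T$. Let $\ell$ be the word length on $W$. All relators have even length, so $\ell(ws)=\ell(w)\pm1$ for $s\in S$. Put $D(w)=\{s\in S\mid \ell(ws)<\ell(w)\}$. We use the following standard facts.

\begin{itemize}
\item[(C1)] $W_T$ is the Coxeter group of the matrix $(m(s,t))_{s,t\in T}$. In particular, $W_{\{s,t\}}$ is dihedral of order $2m(s,t)$ for $s\neq t$ \cite[Section 5.5]{Hum}.
\item[(C2)] If $T\subset D(w)$, then $W_T$ is finite and $w$ is the unique longest element of the coset $wW_T$ \cite[Propositions 2.3.1 and 2.4.4]{BB}.
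\item[(C3)] If $\#T=3$ and $W_T$ is finite, then the values of $m$ on the three pairs in $T$ are $(2,2,k)$ with $2\leq k<\infty$, or $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The order of $W_T$ is $4k$, $24$, $48$ or $120$ respectively \cite[Sections 2.7, 2.11 and 6.4]{Hum}.
\end{itemize}

\subsection{Artin groups}\label{art}

The \emph{Artin group} is $A=A(\G)=F/N_A$, where $N_A\subset N_W$ is the normal closure of the words $R(s,t)$ alone. We write $\rho:A\to W$ for the quotient map.

The exponent sums of $s$ and $t$ in $R(s,t)$ are $1$ and $-1$ if $m(s,t)$ is odd, and both are $0$ if $m(s,t)$ is even. Hence $H_1(A;\Z)$ is free abelian, and its rank is the number $b_0$ of components of $\G_{odd}$.

\subsection{The numbers $p(\G)$ and $q(\G)$}\label{pq}

The notation here is that of \cite{CE,AL}. Let $P(\G)\subset B$ consist of the pairs with $m(s,t)=2$. Let $\sim$ be the smallest equivalence relation on $P(\G)$ for which two members $\{s,t\}$ and $\{s,u\}$ are equivalent whenever $m(t,u)$ is odd. Let $p(\G)$ count the classes containing a pair $\{s,t\}$ with $m(s,v)=m(t,v)=3$ for some $v\in S$, and let $q_1(\G)$ count the other classes. Only the total number $p(\G)+q_1(\G)$ of classes will matter. Finally, put
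\begin{align*}
q_2(\G)&=\#\{\{s,t\}\in B\mid m(s,t)\text{ is even and at least }4\},\\
q_3(\G)&=\rank H_1(\G_{odd};\Z)=\#E(\G_{odd})-\#S+b_0,\\
q(\G)&=q_1(\G)+q_2(\G)+q_3(\G),
\end{align*}
where $E(\G_{odd})$ is the edge set of $\G_{odd}$.

\section{Second mod $2$ homology of Artin groups}

The proof has three steps. Subsection \ref{five} reduces the theorem to the question of which values a conjugation invariant homomorphism $N_A\to\Z_2$ can take on the relators, and finds a necessary condition. Given values satisfying this condition, Subsection \ref{label} constructs a labeling of the Cayley graph of $W$. Subsection \ref{proof} sums the labels along paths to show that the condition is sufficient.

\subsection{The five-term exact sequence}\label{five}

Let $\Hom(N_A,\Z_2)^F$ be the space of homomorphisms $\phi:N_A\to\Z_2$ that are \emph{invariant}, meaning that $\phi(fxf^{-1})=\phi(x)$ for all $f\in F$ and $x\in N_A$. Since $H^2(F;\Z_2)=0$, the five-term exact sequence \cite{HS} of $A=F/N_A$ reads
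\begin{equation}\label{seq}
0\to\Hom(A,\Z_2)\to\Hom(F,\Z_2)\to\Hom(N_A,\Z_2)^F\to H^2(A;\Z_2)\to0.
\end{equation}
The first two spaces have dimensions $b_0$ and $\#S$, so our task is to find the third. An invariant $\phi$ is determined by the function
\[
c_\phi:B\to\Z_2,\qquad \{s,t\}\mapsto\phi(R(s,t))=\phi(R(t,s)).
\]
For a function $c$ on $B$, we abbreviate $c(\{s,t\})$ to $c(s,t)$.

\begin{defn}
A function $c:B\to\Z_2$ is \emph{admissible} if it is constant on each equivalence class in $P(\G)$.
\end{defn}

No condition is imposed on the pairs outside $P(\G)$. Thus the admissible functions form a vector space $\mathcal{C}$ with
\begin{equation}\label{dimC}
\dim\mathcal{C}=p(\G)+q_1(\G)+q_2(\G)+\#E(\G_{odd}).
\end{equation}
The next lemma is the dual form of the upper bound in \cite{AL}.

\begin{lem}\label{nec}
If $\phi$ is invariant, then $c_\phi$ is admissible.
\end{lem}

\begin{proof}
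We may assume $\phi\neq0$. By invariance, $\ker\phi$ is normal in $F$, and the image of $N_A$ in $F/\ker\phi$ is a central subgroup $\{1,z\}$. We compute in $F/\ker\phi$. Let $s,t,u$ be distinct, with $m(s,t)=m(s,u)=2$ and $m(t,u)$ odd. Then $sts^{-1}=z^{c_\phi(s,t)}t$ and $sus^{-1}=z^{c_\phi(s,u)}u$. The exponent sums of $t$ and $u$ in $R(t,u)$ are $1$ and $-1$, so
\[
sR(t,u)s^{-1}=z^{c_\phi(s,t)-c_\phi(s,u)}R(t,u).
\]
As $R(t,u)$ is central, $c_\phi(s,t)=c_\phi(s,u)$.
\end{proof}

\subsection{Labeling the Cayley graph}\label{label}

The \emph{Cayley graph} of $W$ has vertex set $W$, and its edges of \emph{type} $s\in S$ are the unordered pairs $\{w,ws\}$. Let $J=\{s,t\}\in B$. By (C1), a coset $wW_J$ with its edges of types $s$ and $t$ is a cycle of length $2m(s,t)$. We call it a \emph{polygon of type} $J$. If $\#T=3$ and $W_T$ is finite, the \emph{faces} of a coset $wW_T$ are the polygons $vW_J$ with $v\in wW_T$ and $J\subset T$.

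Fix an admissible function $c$. When the edges of a polygon of type $J$ carry labels in $\Z_2$, its \emph{defect} is
\[
c(J)+(\text{the sum of the labels of its edges})\in\Z_2.
\]

\begin{lem}\label{parity}
Let $\#T=3$ with $W_T$ finite. However their edges are labeled, the faces of $wW_T$ have defects summing to $0$.
\end{lem}

\begin{proof}
Each element of $T$ belongs to two of the pairs $J\subset T$, so each edge of a face lies on exactly two faces. The labels therefore cancel, and the sum of the defects is $\sum_{J}[W_T:W_J]\,c(J)$, taken over the three pairs $J\subset T$. By (C1) and (C3), the indices are as follows.
\[
\begin{array}{c|cccc}
\text{values of }m&(2,2,k)&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
\text{indices}&(k,k,2)&(6,4,4)&(12,8,6)&(30,20,12)
\end{array}
\]
They are all even, except in the case $(2,2,k)$ with $k$ odd. In that case the two pairs of index $k$ are equivalent in $P(\G)$, so their terms cancel because $c$ is admissible.
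\end{proof}

\begin{prop}\label{labeling}
The edges of the Cayley graph can be labeled so that every polygon has defect $0$.
\end{prop}

\begin{proof}
If $w$ is a longest vertex of a polygon of type $J$, then $J\subset D(w)$. So by (C2), every polygon, like every edge, has a unique longest vertex, which we call its \emph{top}. The edges with top $w$ are the $\{w,wt\}$ with $t\in D(w)$. The polygons with top $w$ are the $wW_J$ with $J$ a pair in $D(w)$.

By induction on $\ell(w)$, we label the edges with top $w$ so that all polygons with top $w$ have defect $0$. There is nothing to do for $w=1$. Let $w\neq1$, and suppose that all shorter elements have been treated. Choose $s\in D(w)$ and give $\{w,ws\}$ the label $0$. For each other $t\in D(w)$, the only unlabeled edge of the polygon $wW_{\{s,t\}}$ is $\{w,wt\}$. Label it so that this polygon has defect $0$.

It remains to check the polygons $wW_{\{t,u\}}$ with $t,u\in D(w)\setminus\{s\}$. Put $T=\{s,t,u\}$. By (C2), $W_T$ is finite and $w$ is the unique longest element of $wW_T$. Hence the faces of $wW_T$ not containing $w$ have defect $0$ by induction. Three faces contain $w$, and two of them, $wW_{\{s,t\}}$ and $wW_{\{s,u\}}$, have defect $0$ by construction. By Lemma \ref{parity}, so does the third, which is $wW_{\{t,u\}}$.
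\end{proof}

\begin{rem}
In geometric language, Lemma \ref{parity} says that $c$ defines a mod $2$ cellular cocycle on the Davis complex, and Proposition \ref{labeling} writes it as a coboundary. The labeling also describes a double cover of $W$ with prescribed signs on the relations. Such covers are governed by the Schur multiplier found in \cite{Howlett}, and we do not claim that their existence is new.
\end{rem}

\subsection{Proof of the main result}\label{proof}

We first prove a sharper statement.

\begin{thm}\label{iso}
The map $\phi\mapsto c_\phi$ is an isomorphism $\Hom(N_A,\Z_2)^F\to\mathcal{C}$.
\end{thm}

\begin{proof}
The map is linear and injective, and it takes values in $\mathcal{C}$ by Lemma \ref{nec}. Given $c\in\mathcal{C}$, label the Cayley graph as in Proposition \ref{labeling}. A word $x=s_1^{\pm1}\cdots s_n^{\pm1}$ determines the path with vertices $1,\ s_1,\ s_1s_2,\ \dots,\ s_1\cdots s_n$. Let $\phi(x)$ be the sum of the labels along this path. Inserting $ss^{-1}$ or $s^{-1}s$ into $x$ adds the same label twice, so $\phi$ is a well-defined function on $F$. Elements of $N_W$ give closed paths, so $\phi$ is a homomorphism on $N_W$, and in particular on $N_A$.

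For $f\in F$, the path of $fR(s,t)f^{-1}$ follows the path of $f$, goes once around a polygon of type $\{s,t\}$, and returns the way it came. The polygon has defect $0$, so
\[
\phi(fR(s,t)f^{-1})=c(s,t).
\]
These elements generate $N_A$, and the value does not depend on $f$. Hence the restriction of $\phi$ to $N_A$ is invariant, and it is mapped to $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{seq}, Theorem \ref{iso} and \eqref{dimC},
\begin{align*}
\dim H^2(A;\Z_2)&=\dim\mathcal{C}-\#S+b_0\\
&=p(\G)+q_1(\G)+q_2(\G)+\bigl(\#E(\G_{odd})-\#S+b_0\bigr)\\
&=p(\G)+q(\G).
\end{align*}
Since $H^2(A;\Z_2)$ is the dual vector space of $H_2(A;\Z_2)$, the theorem follows.
\end{proof}

We close by deducing the comparison theorem of Akita and Liu, together with Howlett's theorem. This reverses the logical order of \cite{AL}.

\begin{cor}[\cite{AL,Howlett}]
The map $\rho$ induces an isomorphism
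\[
H_2(A;\Z)\otimes\Z_2\to H_2(W;\Z).
\]
Consequently $H_2(W;\Z)\cong\Z_2^{p(\G)+q(\G)}$.
\end{cor}

\begin{proof}
The group $M=N_W/[F,N_W]$ is central in $F/[F,N_W]$. We write it additively, with $\langle x\rangle$ for the class of $x\in N_W$. Let $M_A$ be the image of $N_A$ in $M$. The abelianization $\Ab:F\to\Z^S$ induces a map $\Ab:M\to\Z^S$. By Hopf's formula and its naturality \cite[Sections II.5 and II.6]{Brown}, $H_2(W;\Z)$ is the kernel $K$ of this map, and the image of $H_2(A;\Z)$ is $K\cap M_A$.

Define $\sigma:\Z^S\to M$ by $\sigma(s)=\langle s^2\rangle$. We claim that
\begin{equation}\label{double}
2x=\sigma(\Ab x)\qquad\text{for all }x\in M.
\end{equation}
It suffices to check generators, and the case $x=\langle s^2\rangle$ is clear. Let $m=m(s,t)$. Replacing each inverse letter $r^{-1}$ in $R(s,t)$ by $r\cdot r^{-2}$, we get
\[
\langle R(s,t)\rangle=\langle(st)^m\rangle-\sigma\bigl(\Ab((ts)_m)\bigr).
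\]
Now subtract the same equation with $s$ and $t$ exchanged. Since $(st)^m$ and $(ts)^m$ are conjugate, this gives \eqref{double} for $x=\langle R(s,t)\rangle$.

By \eqref{double}, $2K=0$, so the map in the statement is defined. Write $x\in K$ as $y+\sigma(v)$ with $y\in M_A$ and $v\in\Z^S$. Then $2v=-\Ab y$. The group $\Z^S/\Ab(M_A)=H_1(A;\Z)$ is torsion free, so $v=\Ab y'$ for some $y'\in M_A$. By \eqref{double}, $x=y+2y'\in M_A$. This proves surjectivity.

The homomorphism $\phi:N_W\to\Z_2$ built in the proof of Theorem \ref{iso} vanishes on all conjugates of the words $s^2$, so it is invariant on the whole of $N_W$. By the naturality of \eqref{seq}, the map $\rho^*:H^2(W;\Z_2)\to H^2(A;\Z_2)$ is therefore onto. Dually, $\rho_*$ is injective on $H_2(A;\Z_2)$. The universal coefficient theorem embeds $H_2(-;\Z)\otimes\Z_2$ naturally in $H_2(-;\Z_2)$, and injectivity follows. For $A$ this embedding is onto, because $H_1(A;\Z)$ is free, so Theorem \ref{main} gives the last assertion.
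\end{proof}

\end{document}
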